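\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\xx}{\mathbf x}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\def\<{\langle}
\def\>{\rangle}

\title{\bf $L^1$-Uniqueness of the Fokker-Planck equation on Riemannian path and loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
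\maketitle

\begin{abstract}
We study the Fokker-Planck equation of the Ornstein-Uhlenbeck operator, with a
killing potential, on the path space and the loop space of an arbitrary compact
Riemannian manifold. The test functions are the smooth functions of bounded
support on a space of rough paths. We prove that the equation has exactly one
$L^1$-solution, without any condition of sign, growth or moments. More
generally, it is well posed in a class of signed measures which contains the
Dirac mass at every path of finite energy. The solution is given by a
conservative diffusion, which solves a stochastic differential equation in the
strong sense and depends continuously on the initial path. The $L^1$-Liouville
property follows.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, and let
$o\in M$. Let $\mu$ be the law on $C([0,1],M)$ of the Brownian motion issued
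from $o$ (the {\it path space}) or of the Brownian bridge from $o$ to $o$ (the
{\it loop space}). Differentiation in the Cameron-Martin directions defines a
gradient $D$. On these infinite-dimensional manifolds the Ornstein-Uhlenbeck
operator $\LL=-D^*D$ takes the place of the Laplacian. Given a potential
$V\ge0$, put $\LL^V=\LL-V$. We consider the Fokker-Planck equation
\begin{equation}\label{FP}
\partial_t\nu_t=(\LL^V)^*\nu_t,\qquad \nu_0\ \text{given}.
\end{equation}
By a solution we mean a measurable family of finite signed measures, with total
variation $\|\nu_t\|$ locally bounded in $t$, such that
$$
\nu_t(F)-\nu_0(F)=\int_0^t\nu_\tau(\LL^VF)\,d\tau,\qquad t\ge0,\ F\in\DD .
$$
It is an {\it $L^1$-solution} if $\nu_t=u(t)\mu$ with $u$ continuous from
$\rr^+$ to $L^1(\mu)$.

The class $\DD$ of test functions requires a comment. The cylindrical functions
$F=f(x_{s_1},\dots,x_{s_k})$ cannot serve, because $\LL F$ is unbounded and
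cannot be paired with $L^1$. What is needed is a counterpart of
$C_0^\infty(M)$. We take the smooth functions of the path and its L\'evy areas
which vanish outside a bounded set (Definition \ref{defD}).

Here is the background of the question.

\begin{description}
\item{a)} On a complete manifold of finite dimension, the heat equation has at
most one $L^q$-solution when $1<q<\infty$ (Strichartz \cite{St}). This fails
for $q=1$ (Li and Schoen \cite{LS}), and P. Li \cite{Li} restored it under a
quadratic lower bound on the Ricci curvature.

\item{b)} Wu and Zhang \cite{WZ} identified the $L^1$-uniqueness of a
Fokker-Planck equation with a property of the operator, its
$L^\infty$-uniqueness. Qian and Wu \cite{QW} showed that in dimension one, with
a potential, it amounts to the absence of an entrance boundary. On a manifold
they obtained sharp sufficient conditions from a Kato inequality and a
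comparison with dimension one. Their paper is our starting point.

\item{c)} On path and loop spaces, Driver and R\"ockner \cite{DR} constructed
the diffusion generated by $\LL$ through its Dirichlet form. This defines it
outside an unspecified exceptional set of initial paths. Two-parameter
stochastic calculus on the path space was developed by Norris \cite{No} and
Kazumi \cite{Ka}, and finite-dimensional approximations by Cruzeiro and Zhang
\cite{CZ}.

\item{d)} The literature on uniqueness for these spaces is set in $L^2$. See
Acosta \cite{Ac} and Aida \cite{Ai1} for Lie groups. For general $M$, the
problems of Markov uniqueness and essential self-adjointness are discussed by
Eberle \cite{Eb} and by Elworthy and Li \cite{EL1,EL2}. We know of no earlier
uniqueness theorem for $L^1$-solutions or measure solutions over a general
curved manifold.
\end{description}

Our main result, Theorem \ref{main}, is that {\it $L^1$-uniqueness holds on the
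path space and the loop space of every compact manifold}. In fact (\ref{FP}) is
well posed in a much larger class of measures. In particular it has a unique
fundamental solution in that class from each path of finite energy. No theory
set in $L^q(\mu)$ can see these solutions, since they are singular with respect
to $\mu$ even when $M$ is flat (Example \ref{torus}).

There are two ways in which uniqueness could fail.

{\bf 1) Locally.} The coefficients of $\LL$ contain the stochastic parallel
transport. They are discontinuous and defined only almost everywhere, and there
is no elliptic regularity to rely on. We show that they become smooth in
suitable global coordinates on the space of rough paths. We then prove a Kato
inequality for signed measures which uses no ellipticity.

{\bf 2) At infinity.} Heat could enter from infinitely rough paths, as it enters
from an entrance boundary in \cite{QW}. The usual rough path bounds on the
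coefficients are superlinear and do not exclude this. However, the large part of
the drift moves each small piece of the path almost rigidly. A drift of size
$\beta$ distorts a piece of size $\vep$ only at the rate $\vep\beta$. If the
path consists of about $\vep^{-2}$ such pieces, as a Brownian path does, then
$\beta$ is at most of order $\vep^{-1}$. The two factors cancel, and counting
the pieces gives the cut-off functions we need.

Section 2 constructs the operator and its test functions. Section 3 states and
proves the main theorem. Section 4 contains its consequences, among them the
$L^1$-Liouville property, and two examples.

\section{The pre-generator on the space of rough paths}

The letters $r,s$ denote the parameter along a path, and $t$ is the time in
(\ref{FP}). We write $y_{s,r}=y_r-y_s$, and $y_J=y_{s,s'}$ if $J=[s,s']$.
Constants $C$ may change from line to line.

\subsection{Background on the Ornstein-Uhlenbeck operator}

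Embed $M$ isometrically in $\rr^m$ and let $d=\dim M$. Let $P(x)$ be the
orthogonal projection onto $T_xM$, and $Q=1-P$. Let $\mathbf n=\Delta\,{\rm id}$
be the mean curvature vector and $S$ the scalar curvature. Brownian motion has
generator $\frac12\Delta$ and transition density $p_s(x,y)$. Fix a frame $U_0$
at $o$. Its parallel transport $U_s:\rr^d\to T_{x_s}M$ solves
$dU=P'(x)(\circ dx)\,U$.

Under the bridge measure, the restrictions to $[0,\frac12]$ of $x$ and of its
time reversal have bounded densities with respect to Wiener measure. In both
cases $x$ is a semimartingale on $[0,1]$ with bounded bracket, and the total
variation of its drift has all moments. For the bridge this follows from the
bound $|\nabla\log p_s(\cdot,o)|\le C(d(\cdot,o)/s+s^{-1/2})$; see
\cite{Dr2} and \cite[Chapter 5]{Hs}.

Put $g(s)=1$ for the path space, $g(s)=1-s$ for the loop space, and
$$
G(r,s)=\min(r,s)\,g(\max(r,s)).
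$$
This is the reproducing kernel of the Cameron-Martin space $H$ of paths
$h:[0,1]\to\rr^d$ with $|h|_H^2=\int|\dot h|^2<\infty$ and $h_0=0$ (and $h_1=0$
for loops). For a smooth cylindrical function $F=f(x_{s_1},\dots,x_{s_k})$,
define $DF\in H$ by $\<DF,h\>_H=\sum_i\<\partial_if,U_{s_i}h_{s_i}\>$. The
closure of $\int|DF|_H^2d\mu$ is the Dirichlet form of \cite{DR}. Let $(T_t)$ be
its symmetric Markov semigroup, with generator $\LL_{(p)}$ in $L^p(\mu)$. Set
\begin{align*}
\zeta^-_s&=\int_0^sU_r^*\Big[\Big(\frac r2\Ric-1\Big)\circ dx_r+\frac r8\nabla S\,dr\Big],\\
\zeta^+_s&=\int_s^1U_r^*\Big[-\Big(\frac{g(r)}2\Ric+g'\Big)\circ dx_r+\frac{g(r)}8\nabla S\,dr\Big],\\
\zeta_s&=g(s)\zeta_s^-+s\zeta_s^+,\qquad b_s=U_s\zeta_s+G(s,s)\,\mathbf n(x_s).
\end{align*}
Since $g-sg'=1$, we have
\begin{equation}\label{dzeta}
d\zeta_s=U_s^*\big(G(s,s)\Ric-1\big)\circ dx_s+(g'\zeta_s^-+\zeta_s^+)\,ds .
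\end{equation}
Formulas of the following kind are classical (cf. \cite{Ka}). We include a
derivation which covers both spaces.

\begin{prop}\label{formula}
A cylindrical function $F$ belongs to the domain of $\LL_{(p)}$ for all
$p<\infty$. With $(v_a)$ an orthonormal basis of $\rr^d$,
\begin{equation}\label{Lcyl}
\LL_{(p)}F=\sum_{i,j}G(s_i,s_j)\sum_{a}\partial_i\partial_jf(U_{s_i}v_a,U_{s_j}v_a)
+\sum_i\<\partial_if,b_{s_i}\>.
\end{equation}
\end{prop}

\begin{proof}
On paths $[0,T]\to M$, let $\pi_y$ be either Wiener measure from $y$, or
$p_T(y,o)$ times the law of the bridge from $y$ to $o$. Let $k$ be a Lipschitz
function, with $k(T)=0$ in the second case. The Bismut-Driver formula
(\cite{Dr1}, \cite[Chapter 8]{Hs}), written with Stratonovich integrals, is
\begin{align*}
k(0)\nabla_y\pi_y(F)={}&\pi_y\Big(\sum_ik(s_i)U_0U_{s_i}^*\partial_if\Big)\\
&-\pi_y\Big(F\int_0^TU_0U_r^*\Big[\Big(\dot k+\frac k2\Ric\Big)\circ dx_r-\frac k8\nabla S\,dr\Big]\Big).
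\end{align*}
The second case follows from the first: apply it to
$Fp_\eta(x_{T-\eta},o)$ with $k=0$ on $[T-\eta,T]$, and let $\eta\to0$.

Cutting the path at $s$ gives $\mu=c\int_M\pi_y^-\otimes\pi_y^+\,dy$, where
$\pi_y^-$ governs the reversed past and $\pi_y^+$ the future. Apply the formula
to the two factors with $k(r)=G(s,s\mp r)$. With
$D_sF=\sum_iG(s,s_i)U_sU_{s_i}^*\partial_if$, this gives
$$
G(s,s)\nabla_y(\pi_y^-\otimes\pi_y^+)(F)=(\pi_y^-\otimes\pi_y^+)(D_sF+FU_s\zeta_s).
$$
Since $\int_M\nabla\phi\,dy=-\int_M\phi\,\mathbf n\,dy$, we obtain
$\int D_sF\,d\mu=-\int Fb_s\,d\mu$. For another cylindrical function $\tilde F$
we have $\<D\tilde F,DF\>_H=\sum_i\<D_{s_i}\tilde F,\partial_if\>$. Apply the
preceding identity to the products of $\tilde F$ with the components of
$\partial_if$. This proves (\ref{Lcyl}) for $p=2$. The right side has all
moments, so it holds for every $p$.
\end{proof}

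\subsection{Global coordinates for rough paths}

Fix once and for all
$$
\alpha=\frac25,\qquad \kappa=\frac9{20},\qquad N=24 .
$$
Then $3\alpha>1$, $2\kappa=\alpha+\frac12$ and $N(\kappa-\alpha)>1$. The letters
$I,J$ denote dyadic subintervals of $[0,1]$, and $J^-,J^+$ are the left and
right halves of $J$. Write $v\wedge w=v\otimes w-w\otimes v$.

Let $E$ be the separable Banach space of families $\xx=(x_J,A_J)_J$, with
$x_J\in\rr^m$ and $A_J$ an antisymmetric $m\times m$ matrix, such that
$$
\|\xx\|=\Big(\sum_J|J|^{-N\alpha}|x_J|^N\Big)^{1/N}
+\Big(\sum_J|J|^{-N\alpha}|A_J|^{N/2}\Big)^{2/N}<\infty .
$$
Define $E_H$ in the same way, the entries now being linear maps on $H$ with
their Hilbert-Schmidt norms. A map from $E$ to a Banach space is called
{\it smooth} if it is $C^\infty$ in the sense of Fr\'echet, and it and all its
derivatives are bounded on bounded sets. An example is the polynomial
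\begin{equation}\label{rho}
\rho_I(\xx)=|I|^{N/2}+\sum_{J\subset I}\Big(\frac{|I|}{|J|}\Big)^{N\alpha}
\big(|x_J|^N+|A_J|^{N/2}\big).
\end{equation}
We think of $\rho_I^{1/N}$ as the size of the path on $I$. Note that
\begin{equation}\label{child}
\rho_{I^-}+\rho_{I^+}\le2^{-N\alpha}\rho_I .
\end{equation}

Let $\RR\subset E$ be the closed set defined by Chen's relations
$$
x_J=x_{J^-}+x_{J^+},\qquad A_J=A_{J^-}+A_{J^+}+\tfrac12x_{J^-}\wedge x_{J^+}.
$$
By dyadic chaining, each $\xx\in\RR$ extends to a weakly geometric
$\alpha$-H\"older rough path issued from $o$, with second level
$\XX=\frac12x\otimes x+A$. The extension is continuous in $\xx$, and
\begin{equation}\label{holder}
|x_{r,s}|+|A_{r,s}|^{1/2}\le C\rho_I^{1/N}\big(|s-r|/|I|\big)^\alpha,\qquad r,s\in I .
\end{equation}

\begin{lem}\label{retract}
There is a continuous polynomial map $\Pi:E\to E$ with range $\RR$ which is the
identity on $\RR$. Defined in all dimensions, it commutes with the action
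$(x_J,A_J)\mapsto(\ell x_J,\ell A_J\ell^*)$ of linear maps
$\ell:\rr^{m'}\to\rr^m$.
\end{lem}

\begin{proof}
Given $(\xi_J,\eta_J)\in E$, put $(x_J,A_J)=(\xi_J,\eta_J)$ for $J=[0,1]$, and
recursively
\begin{align*}
x_{J^\pm}&=\tfrac12x_J\pm\tfrac12(\xi_{J^+}-\xi_{J^-}),\\
A_{J^\pm}&=\tfrac12A_J-\tfrac14x_{J^-}\wedge x_{J^+}\pm\tfrac12(\eta_{J^+}-\eta_{J^-}).
\end{align*}
The algebraic assertions are immediate. The operator which gives each interval
half the value of its parent multiplies $\sum_J|J|^{-N\alpha}|c_J|^q$ by
$2^{1+N\alpha-q}$. This factor is less than $1$ for $q=N$ and for $q=N/2$. Hence
both recursions are solved by convergent Neumann series.
\end{proof}

This is the dyadic construction of Lyons and Victoir \cite{LV}, which Tapia and
Zambotti \cite{TZ} used to parametrize rough paths. For rough path norms of
Besov type see \cite{FS}. Aida \cite{Ai3} used such norms to localize on loop
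groups.

We lift $\mu$ to $E$ by the L\'evy areas
$A_{[s,s']}=\frac12\int_s^{s'}x_{s,r}\wedge\circ dx_r$. Paths of finite energy
are lifted by the same formula.

\begin{lem}\label{support}
The measure $\mu$ is carried by $\RR$, and $\|\xx\|$ has all moments. The support
$W$ of $\mu$ in $E$ contains every path (respectively loop) of finite energy in
$M$ issued from $o$.
\end{lem}

\begin{proof}
Under Wiener measure, the conditional $L^k$-norm of $|x_J|+|A_J|^{1/2}$ given the
past of $J$ is at most $C_k|J|^{1/2}$. Since $N(\frac12-\alpha)>1$, Minkowski's
inequality gives
\begin{equation}\label{moments}
\ee\big[\rho_I^k\,\big|\,x_r,\ r\le\min I\big]\le C_k|I|^{kN/2}.
\end{equation}
This proves the first assertion. For the bridge, argue on the two halves of
$[0,1]$.

The $\kappa$-H\"older rough path topology is stronger than that of $E$. For the
path space, the second assertion is therefore the support theorem in that
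topology for $dx=P(x)\circ dw$, with $w$ a Brownian motion in $\rr^m$
(\cite[Chapters 13 and 19]{FV}).

Let $\gamma$ be a loop of finite energy. On $[0,1-\eta]$ the bridge is equivalent
to Brownian motion, so it is arbitrarily close to $\gamma$ there with positive
probability. On that event $d(x_{1-\eta},o)\le C\sqrt\eta$. By the Gaussian
bounds for the heat kernel, each half of the remaining bridge (the second one
reversed) has a density with respect to Wiener measure which is bounded
uniformly in $\eta$. Its $\kappa$-H\"older rough path norm thus tends to $0$ in
probability as $\eta\to0$. The norm of $\gamma$ on $[1-\eta,1]$ also tends to
$0$. Chen's relations complete the proof.
\end{proof}

\subsection{Smoothness of the coefficients}

Extend $P,\Ric,\nabla S,\mathbf n$ to $\rr^m$ by composing with the nearest point
projection near $M$ and cutting off further away. Cut off the equation for $U$
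at large $|U|$ as well. Then $U,\zeta^\pm,b$ are defined for every $\xx\in\RR$ by
rough differential equations.

Call a path {\it regular} if it is a $C_b^\infty$ function of $(r,z_r)$, where $z$
solves $dz=Y(r,z)\,d\xx+Y_0(r,z)\,dr$ with $C_b^\infty$ coefficients. The
components of $z$ also count as regular. We use two standard facts
(\cite[Chapters 4, 7, 8]{FH}, \cite[Chapters 10, 11, 17]{FV}).

\begin{description}
\item{(R1)} A regular path depends continuously on $\xx$ and agrees $\mu$-a.s.
with its Stratonovich version. It is controlled by $x$, with norm bounded by a
polynomial in $\|\xx\|$. If the coefficients depend smoothly on finitely many
parameters, so do the path and its rough integrals. The derivatives are again
controlled paths, with norms bounded on bounded sets.

\item{(R2)} Let $y,\tilde y$ be controlled paths with Gubinelli derivatives
$y',\tilde y'$, and let $J=[s,s']$. Then
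\begin{equation}\label{euler}
|y_J-y_s'x_J|\le C\delta^2,\qquad
\Big|\int_Jy_{s,r}\otimes d\tilde y_r-y_s'\,\XX_J\,(\tilde y_s')^*\Big|\le C\delta^3,
\end{equation}
with $\delta=|J|^\alpha$ and $C$ polynomial in the norms. For regular paths,
(\ref{euler}) also holds for any $\delta\le1$ such that $|J|\le\delta^2$ and
$|x_{r,r'}|+|A_{r,r'}|^{1/2}\le C_0\delta(|r'-r|/|J|)^\alpha$ on $J$. In that
case $C$ depends only on $C_0$ and the coefficients, and $y$ oscillates by at
most $C\delta$ on $J$.
\end{description}

By continuity, the following almost sure properties hold at every point of $W$.
The path $x$ lies in $M$, the map $U_s$ is an isometry onto $T_{x_s}M$, and
\begin{equation}\label{constraint}
\int_JQ(x_r)\,dx_r=0,\qquad \int_Jx_{s,r}\otimes Q(x_r)\,dx_r=0 .
\end{equation}
Thus the points of $W$ are constrained rough paths in the sense of \cite{CDL}.

When $x$ is varied in a direction $y$, the first variation of its area on
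$J=[s,s']$ is
$$
\cA_J(y)=\int_Jy_{s,r}\wedge dx_r+\tfrac12x_J\wedge y_J .
$$
For $y=Uh$ with $h\in H$, we write $y_{s,r}=U_{s,r}h_s+U_rh_{s,r}$ and integrate
the second term by the formula
\begin{equation}\label{fubini}
\int_JU_rh_{s,r}\wedge dx_r=\int_J\Big(\int_u^{s'}U_r\dot h_u\wedge dx_r\Big)du .
\end{equation}
Put $\{U,U'\}=\sum_aUv_a\wedge U'v_a$. For $\xx\in\RR$ define
\begin{align*}
\sigma(\xx)h&=\big((Uh)_J,\ \cA_J(Uh)\big)_J,\\
B(\xx)&=\big(b_J,\ \cA_J(b)+c_J\big)_J,\\
c_J&=\int_JG(r,r)\{U_r,dU_r\}-G(s,s')\{U_s,U_{s'}\}.
\end{align*}
Extend $\sigma$ and $B$ to $E$ by composing with $\Pi$. Since $\{U_s,U_s\}=0$,
\begin{equation}\label{cJ}
\begin{aligned}
c_J={}&G(s,s)\int_J\{U_{s,r},dU_r\}+\int_J\big(G(r,r)-G(s,s)\big)\{U_r,dU_r\}\\
&+\big(G(s,s)-G(s,s')\big)\{U_s,U_J\}.
\end{aligned}
\end{equation}
For fixed $h$, the field $\sigma h$ is Driver's vector field. Flows of such
fields on rough paths were studied by Lyons and Qian \cite{LQ}.

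\begin{prop}\label{smooth}
The maps $\sigma:E\to E_H$ and $B:E\to E$ are smooth. Their norms grow at most
polynomially.
\end{prop}

\begin{proof}
Let $\xx\in\RR$ and $|h|_H\le1$. Then $\int_J|\dot h|\le|J|^{1/2}$, so
(\ref{fubini}) is $O(|J|^{\alpha+1/2})$. By (\ref{euler}) and (\ref{cJ}), the two
entries of index $J$ of $\sigma(\xx)h$, and those of $B(\xx)$, are bounded
respectively by
\begin{equation}\label{major}
C\big(|x_J|+|J|^\kappa\big)\quad\text{and}\quad C\big(|x_J|^2+|A_J|+|J|^{2\kappa}\big),
\end{equation}
with $C$ polynomial in $\|\xx\|$. The entries of $\sigma$ have bounded rank, so
their operator and Hilbert-Schmidt norms are equivalent. Since
$\sum_J|J|^{N(\kappa-\alpha)}<\infty$, the polynomial bound follows.

For the derivatives we place several points of $E$ over a single rough path. Let
$e_i=(\xi^i,\eta^i)\in E$ for $0\le i\le k$, with $\|e_0\|\le R$ and
$\|e_i\|\le1$ for $i\ge1$. Over $(\rr^m)^{k+1}$ define
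$\hat e=(\hat\xi,\hat\eta)$ as follows. Put
$\hat\xi_J=(\xi_J^0,\dots,\xi_J^k)$. The matrix $\hat\eta_J$ has the block
$\eta_J^0$ in position $(0,0)$, the block $\frac12\eta^i_J$ in positions $(0,i)$
and $(i,0)$, and zeros elsewhere. For $\theta\in\rr^k$ let
$\ell_\theta(w_0,\dots,w_k)=w_0+\sum\theta_iw_i$. Then
$\ell_\theta\hat e=e_0+\sum\theta_ie_i$. By Lemma \ref{retract},
$$
\Pi\Big(e_0+\sum\theta_ie_i\Big)=\ell_\theta\hat\xx,\qquad
\hat\xx:=\Pi\hat e,\qquad \|\hat\xx\|\le C_{k,R}.
$$
Along this affine subspace, therefore, all our equations are driven by the fixed
rough path $\hat\xx$, and $\theta$ enters only as a smooth parameter in the
coefficients. By (R1), each entry of $\sigma h$ and $B$ is smooth in $\theta$. By
Leibniz's rule, its derivatives are sums of expressions of the same form, built
from paths controlled by $\hat x$. So they satisfy (\ref{major}) with $\hat\xx$
in place of $\xx$, uniformly for $|\theta|\le1$ and $|h|_H\le1$.

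Thus $\sigma$ and $B$ have G\^ateaux derivatives of every order, which are
multilinear and bounded in norm on bounded sets. Taylor's formula shows that
they are Fr\'echet derivatives.
\end{proof}

\subsection{Test functions}

Let $(h_k)$ be an orthonormal basis of $H$. For a smooth function $F$ on $E$ put
\begin{equation}\label{L}
DF=\sigma^*F',\qquad \LL F=\sum_kF''(\sigma h_k,\sigma h_k)+F'(B).
\end{equation}
The series equals $\ee F''(Z,Z)$, where $Z$ is the centered Gaussian vector in
$E$ with covariance $\sigma\sigma^*$. It satisfies
$\ee\|Z\|^2\le C\|\sigma\|_{E_H}^2$. We have
$\LL(F\tilde F)=F\LL\tilde F+\tilde F\LL F+2\<DF,D\tilde F\>_H$. For cylindrical
functions with dyadic times, (\ref{L}) agrees with (\ref{Lcyl}).

\begin{defn}\label{defD}
$\DD$ is the set of restrictions to $W$ of the smooth functions on $E$ with
bounded support.
\end{defn}

For such a function, $\LL F$ is bounded and continuous. The next result shows
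that $(\LL,\DD)$ is a restriction of the Driver-R\"ockner operator. In
particular, the values of $\LL F$ on $W$ do not depend on the extension of $F$.

\begin{prop}\label{approx}
Let $F\in\DD$ and $1\le p<\infty$. Then $(F,\LL F)$ is a limit in
$L^p(\mu)\times L^p(\mu)$ of pairs $(F_n,\LL F_n)$ with $F_n$ cylindrical. Hence
$\LL_{(p)}F=\LL F$ and $\mu(\LL F)=0$.
\end{prop}

\begin{proof}
Let $\pi_k$ be the projection of $E$ which keeps the entries with
$|J|\ge2^{-k}$. Then $F\circ\pi_k\to F$ boundedly. Also
$\LL(F\circ\pi_k)\to\LL F$ pointwise, with the bound $C(\|\sigma\|^2+\|B\|)$,
which has all moments. So we may assume that $F$ is a $C_b^\infty$ function of
finitely many entries $x_J,A_J$.

Divide $J=[s,s']$ into $2^n$ equal parts by points $r_l$. The area of the
inscribed polygon is the cylindrical function
$$
A_J^n=\tfrac12\sum_lx_{r_{l-1}}\wedge x_{r_l}-\tfrac12x_s\wedge x_{s'} .
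$$
Let $\cA_J^n(y)$ be $\cA_J(y)$ with the integral replaced by its trapezoidal sum.
Direct differentiation gives $\<DA_J^n,h\>_H=\cA_J^n(Uh)$ and
$$
\LL A_J^n=\cA_J^n(b)+\sum_lG(r_{l-1},r_l)\{U_{r_{l-1}},U_{r_l}\}-G(s,s')\{U_s,U_{s'}\}.
$$
The processes $x$, $U$ and $b_r-rU_r\zeta_0^+$ are semimartingales whose brackets
and total variations of drift have all moments. The random vector $\zeta_0^+$
also has all moments, and it enters linearly. By Burkholder's inequality, the
trapezoidal sums converge to the Stratonovich integrals in every $L^p$,
uniformly in the endpoints. Note that
$\{U_{r_{l-1}},U_{r_l}\}=\{\frac12(U_{r_{l-1}}+U_{r_l}),U_{r_{l-1},r_l}\}$ is a
trapezoidal term too. Thus $A_J^n\to A_J$ and $\LL A_J^n\to\cA_J(b)+c_J$ in every
$L^p$.

Summation by parts puts $\cA_J^n(Uh)$ in the form (\ref{fubini}). The inner
integral is replaced by a trapezoidal sum, up to an error
$O(\max_l|x_{r_{l-1},r_l}|)\,|\dot h_u|$. Hence $DA_J^n\to DA_J$ in every $L^p$.
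Replace $A_J$ by $A^n_J$ in $F$ and apply the chain rule.
\end{proof}

\section{Existence and uniqueness for the Fokker-Planck equation}

From now on $V:W\to\rr^+$ is Borel and bounded on bounded sets. All measures are
finite signed Borel measures on $W$.

\subsection{Main result}

Fix a smooth nondecreasing function $\psi$ on $\rr^+$ such that $\psi=1$ on
$[1,\infty)$ and $y\le\psi(y)\le2y$ on $[0,1]$. For $n\ge1$ put
\begin{equation}\label{Theta}
\Theta_n=4^{-n}\sum_I\psi\big(2^{nN}\rho_I\big).
\end{equation}
The sum is a smoothed count of the dyadic intervals on which the path has size
at least $2^{-n}$. So $\Theta_n$ is a kind of quadratic variation at that scale.
Let
$$
W_0=\{\xx\in W:\ \liminf_n\Theta_n(\xx)<\infty\}.
$$

\begin{defn}
A measure $\nu$ is {\it admissible} if
$$
\lim_{K\to\infty}\ K\,\limsup_{n\to\infty}\,|\nu|(\Theta_n\ge K)=0 .
$$
A solution of (\ref{FP}) is admissible if $\int_0^T|\nu_t|\,dt$ is admissible for
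every $T$.
\end{defn}

Admissible measures form a vector space. By Fatou's lemma they are carried by
$W_0$. Let $\mathsf w$ be a cylindrical Brownian motion on $H$, and consider the
equation in $E$
\begin{equation}\label{SDE}
dX_t=\sqrt2\,\sigma(X_t)\,d\mathsf w_t+B(X_t)\,dt,\qquad X_0=\xx .
\end{equation}

\begin{thm}\label{main}
On the path space and on the loop space of $M$, the following hold.
\begin{description}
\item{(a)} For every $\xx\in W_0$, equation (\ref{SDE}) has a unique strong
solution. It exists for all $t\ge0$ and stays in $W_0$.

\item{(b)} For every admissible $\nu_0$, equation (\ref{FP}) has exactly one
admissible solution. It is given by $\nu_t(F)=\nu_0(P_t^VF)$, where
$$
P_t^VF(\xx)=\ee^{\xx}\Big[F(X_t)\exp\Big(-\int_0^tV(X_\tau)\,d\tau\Big)\Big].
$$

\item{(c)} The measures $u\mu$ with $u\in L^1(\mu)$ are admissible. So are the
Dirac masses at paths (respectively loops) of finite energy.

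\item{(d)} For every $u(0)\in L^1(\mu)$, equation (\ref{FP}) has exactly one
$L^1$-solution.
\end{description}
\end{thm}

\subsection{A Kato inequality for measures}

The space $E$ is a product of weighted $\ell^{24}$ and $\ell^{12}$ spaces. So it
has martingale type $2$, and Burkholder's inequality and It\^o's formula hold for
$E_H$-valued integrands. We use the usual consequences for equations with smooth
coefficients (see \cite{BD,BE}). There is a unique maximal solution, and it is
unbounded near its lifetime when that lifetime is finite. If the coefficients
have bounded support, the solution is global. In that case its derivatives of
every order with respect to the initial point are bounded in every $L^k$,
locally uniformly in $t$, by Gronwall's lemma for the variation equations. Hence
the transition semigroup preserves $C_b^\infty(E)$.

In \cite{Eb,QW} Kato's inequality rests on elliptic regularity. Here we obtain it
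by absorbing the cut-off function into the operator.

\begin{lem}\label{kato}
Let $\nu,f$ be measures and let $c$ be a Borel function on $W$, bounded on
bounded sets. Suppose that
\begin{equation}\label{ell}
\nu(cF-\LL F)=f(F),\qquad F\in\DD .
\end{equation}
Then for every $\chi\in\DD$,
$$
\int c\chi^2\,d|\nu|\le\int\LL(\chi^2)\,d|\nu|+\int\chi^2\,d|f| .
$$
\end{lem}

\begin{proof}
Regard $\chi$ as a smooth function on $E$ with bounded support, and put
$$
\tilde\LL w=\LL(\chi^2w)-w\,\LL(\chi^2)=\chi^2\LL w+2\<D\chi^2,Dw\>_H .
$$
This is the operator (\ref{L}) with the coefficients $\chi\sigma$ and
$\chi^2B+2\sigma D\chi^2$. By Proposition \ref{smooth} they are smooth, and they
have bounded support. Let $(\tilde P_t)$ be the corresponding Markov semigroup
and $(\tilde R_a)_{a>0}$ its resolvent.

For $\phi\in C_b^\infty(E)$, the function $w=\int_0^Te^{-at}\tilde P_t\phi\,dt$
belongs to $C_b^\infty(E)$. By It\^o's formula,
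$\tilde\LL w=\lim_{t\to0}(\tilde P_tw-w)/t$ pointwise. Thus
$(a-\tilde\LL)w=\phi-e^{-aT}\tilde P_T\phi$. Take $F=\chi^2w$ in (\ref{ell}) and
let $T\to\infty$. We get
\begin{equation}\label{repr}
\nu(\phi)=\int\tilde R_a\phi\,\big(a-c\chi^2+\LL(\chi^2)\big)\,d\nu
+\int\tilde R_a\phi\;\chi^2\,df .
\end{equation}
For large $a$ the factor in parentheses is positive. Moreover
$|\tilde R_a\phi|\le1/a$ when $|\phi|\le1$. Taking the supremum over such $\phi$
gives
$$
a\|\nu\|\le\int\big(a-c\chi^2+\LL(\chi^2)\big)\,d|\nu|+\int\chi^2\,d|f| .
$$
Subtract $a\|\nu\|$ from both sides.
\end{proof}

\begin{lem}\label{inv}
If $\xx\in W$, the maximal solution of (\ref{SDE}) stays in $W$.
\end{lem}

\begin{proof}
By Proposition \ref{approx}, (\ref{ell}) holds with $\nu=\mu$, $c=0$ and $f=0$.
The identity (\ref{repr}) is an equality of measures, so it extends to
$\phi=\min(1,{\rm dist}(\cdot,W))$. For large $a$ it shows that the nonnegative
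continuous function $\tilde R_a\phi$ vanishes $\mu$-a.e., hence everywhere on
$W$. So the diffusion generated by $\tilde\LL$ does not leave $W$. If $\chi=1$ on
a ball, that diffusion agrees with $X$ until it exits the ball.
\end{proof}

\subsection{Absence of an entrance boundary}

We measure the size of the drift by
$$
\beta(\xx)=1+\sup_s\big(|\zeta_s^-|+|\zeta_s^+|\big).
$$
The essential point in the next estimate is the small factor in front of $\beta$.

\begin{lem}\label{local}
There is a constant $C$ such that, for every $I$ and at every point of $W$ where
$\rho_I\le1$,
$$
|D\rho_I|_H\le C\rho_I,\qquad |\LL\rho_I|\le C\big(1+\rho_I^{1/N}\beta\big)\rho_I .
$$
\end{lem}

\begin{proof}
Let $\vep=\rho_I^{1/N}$, so that $|I|\le\vep^2$. For $J=[s,s']\subset I$ put
$$
\lambda=|J|/|I|,\qquad \delta=\vep\lambda^\alpha,\qquad
\omega_J=|x_J|+|A_J|^{1/2}+\vep\lambda^\kappa .
$$
By (\ref{holder}), the second part of (R2) applies with this $\delta$. Our choice
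of exponents gives
\begin{equation}\label{omega}
|J|^{1/2}\le\omega_J,\qquad \delta|J|^{1/2}\le\omega_J^2,\qquad
\delta^2\le\vep\omega_J,\qquad \delta^3\le\vep\omega_J^2,
\end{equation}
and
\begin{equation}\label{sumomega}
\sum_{J\subset I}\lambda^{-N\alpha}\omega_J^N\le C\rho_I .
\end{equation}
Say that a direction $y$ is {\it of order} $\Gamma$ if $|y_J|\le C\Gamma\omega_J$
and $|\cA_J(y)|\le C\Gamma\omega_J^2$. By (\ref{euler}) and (\ref{omega}),
regular paths are of order $1$. By (\ref{fubini}) and (\ref{omega}), the
direction $Uk$ is of order $\Gamma$ whenever $k_s=0$ and
$\int_J|\dot k|\le\Gamma|J|^{1/2}$. Hence $Uh$ is of order $1$ for $|h|_H\le1$,
that is,
\begin{equation}\label{Dest}
|Dx_J|\le C\omega_J,\qquad |DA_J|\le C\omega_J^2 .
\end{equation}
Likewise $|c_J|\le C\omega_J^2$ by (\ref{cJ}).

By (\ref{dzeta}), on $J$ we have $b_r=U_r\zeta_s+\tilde b_r+U_rk_r$, where
$$
\tilde b_r=U_r\int_s^rU_u^*\big(G(u,u)\Ric-1\big)dx_u+G(r,r)\mathbf n(x_r),\qquad
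k_r=\int_s^r(g'\zeta_u^-+\zeta_u^+)\,du .
$$
The path $\tilde b$ is regular, so it is of order $1$. Since
$\int_J|\dot k|\le\beta|J|\le\vep\beta|J|^{1/2}$, the term $Uk$ is of order
$\vep\beta$.

The remaining direction $y_r=U_r\zeta_s$ is only of order $\beta$, but it is
almost orthogonal to $(x_J,A_J)$. Its Gubinelli derivative at $s$ is the linear
map $\Lambda v=P'(x_s)(v)\,U_s\zeta_s$, and $|\Lambda|\le C\beta$.
Differentiating $P^2=P$ gives $PP'P=0$. Hence $\Lambda=Q\Lambda$, where
$Q=Q(x_s)$. By (\ref{euler}),
$$
y_J=\Lambda x_J+O(\beta\delta^2),\qquad
\cA_J(y)=\Lambda A_J+A_J\Lambda^*+O(\beta\delta^3).
$$
On the other hand, (\ref{euler}) applied to (\ref{constraint}) gives
$|Qx_J|\le C\delta^2$ and $|\XX_JQ|\le C\delta^3$. Therefore
$|QA_J|=|A_JQ|\le C\delta^3$. Using (\ref{omega}), we find
\begin{align*}
\<x_J,y_J\>&=\<Qx_J,\Lambda x_J\>+O(\beta\delta^2|x_J|)=O(\vep\beta\omega_J^2),\\
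\<A_J,\cA_J(y)\>&=2\<QA_J,\Lambda A_J\>+O(\beta\delta^3|A_J|)=O(\vep\beta\omega_J^4).
\end{align*}
Adding the contributions,
$$
|\<x_J,\LL x_J\>|\le C(1+\vep\beta)\omega_J^2,\qquad
|\<A_J,\LL A_J\>|\le C(1+\vep\beta)\omega_J^4 .
$$
Let $q_J=|x_J|^N+|A_J|^{N/2}$. With (\ref{Dest}), the chain rule yields
$|Dq_J|_H\le C\omega_J^N$ and $|\LL q_J|\le C(1+\vep\beta)\omega_J^N$. Multiply
by $\lambda^{-N\alpha}$, sum over $J\subset I$, and use (\ref{sumomega}).
\end{proof}

\begin{prop}\label{count}
Each $\Theta_n$ is smooth on $E$, and the sets $\{\Theta_n\le K\}\cap W$ are
bounded. On $W$, with $C$ independent of $n$,
\begin{equation}\label{key}
|D\Theta_n|_H\le C\Theta_n,\qquad
|\LL\Theta_n|\le C(1+2^{-n}\beta)\Theta_n,\qquad
\beta\le C2^n\Theta_n .
\end{equation}
Moreover $\Theta_n\ge1$, so that $|\LL\Theta_n|\le C\Theta_n^2$.
\end{prop}

\begin{proof}
On bounded sets, $\rho_I$ and each of its derivatives are $O(|I|^{N\alpha})$.
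This is summable over $I$, so $\Theta_n$ is smooth.

Call $I$ {\it large} if $\rho_I\ge2^{-nN}$, and {\it small} otherwise. Only small
intervals contribute to the derivatives of $\Theta_n$. Since
$y|\psi'(y)|+y^2|\psi''(y)|\le C\psi(y)$, the first two inequalities in
(\ref{key}) follow from Lemma \ref{local}.

The number $k$ of large intervals is at most $4^n\Theta_n$. Every interval with
$|I|\ge4^{-n}$ is large, so $\Theta_n\ge1$. By (\ref{child}), the parent of a
large interval is large. Hence all intervals of length $2^{-k}$ are small.
Together with Chen's relations, this bounds $\|\xx\|$ in terms of $k$.

Finally, the maximal small intervals partition $[0,1]$. There are at most $2k$ of
them, because each has a large parent. By (\ref{holder}) and (R2), $\zeta^\pm$
oscillates by at most $C2^{-n}$ on each. Since $\zeta_0^-=\zeta_1^+=0$, we get
$\beta\le1+Ck2^{-n}\le C2^n\Theta_n$.
\end{proof}

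Bounding a rough integral by the number of small pieces of the path is the idea
behind the greedy partitions of Cass, Litterer and Lyons \cite{CLL}. Here the
count itself serves as a Lyapunov function, and the size of the pieces tends to
zero.

\begin{prop}\label{resolvent}
Let $\lambda>0$. If $\nu$ is admissible, $f$ is a measure, and
$\nu(\lambda F-\LL^VF)=f(F)$ for all $F\in\DD$, then $\lambda\|\nu\|\le\|f\|$.
\end{prop}

\begin{proof}
Let $\vartheta:\rr\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. For $K\ge1$ put $\chi=\vartheta(\Theta_n/K)$. Its support in $W$
is bounded. Multiplying by $\vartheta(\rho_{[0,1]}/R)$ with $R$ large shows that
$\chi\in\DD$. By Proposition \ref{count},
$|\LL(\chi^2)|\le CK\,1_{\{\Theta_n\ge K\}}$ on $W$. Lemma \ref{kato} with
$c=\lambda+V$ gives
$$
\lambda\,|\nu|(\Theta_n<K)\le CK\,|\nu|(\Theta_n\ge K)+\|f\| .
$$
Let $n\to\infty$ and then $K\to\infty$.
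\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Part (a).} Let $\xx\in W$, and let $X$ be the maximal solution of
(\ref{SDE}), with lifetime $\mathfrak e$. It stays in $W$ by Lemma \ref{inv}. Fix
$T>0$ and put
$$
Y_t=\int_0^t\beta(X_\tau)\,d\tau,\qquad
\tau_n=\inf\{t<\mathfrak e:\ Y_t\ge2^n\},\qquad
S_n=\sup_{t<\min(\tau_n,T)}\Theta_n(X_t),
$$
where $\tau_n=\mathfrak e$ if the set is empty. By (\ref{key}),
$\LL(\Theta_n^2)\le C(1+2^{-n}\beta)\Theta_n^2$. So
$\Theta_n^2(X_t)\exp(-Ct-C2^{-n}Y_t)$ is a nonnegative local supermartingale on
$[0,\mathfrak e)$. The maximal inequality gives
\begin{equation}\label{max}
\pp^{\xx}(S_n\ge K)\le C_T\,\Theta_n(\xx)^2/K^2,
\end{equation}
with $C_T$ independent of $n$.

In particular $S_n<\infty$ a.s., so $X$ is bounded before $\min(\tau_n,T)$. On
the event $\{\mathfrak e\le T\}$ we must therefore have $\tau_n<\mathfrak e$ for
all $n$. By the last inequality in (\ref{key}), on this event
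$$
2^{n-1}=Y_{\tau_n}-Y_{\tau_{n-1}}\le C2^nS_n(\tau_n-\tau_{n-1}).
$$
Since $\tau_n-\tau_{n-1}\to0$ there, this forces $S_n\to\infty$. But if
$\xx\in W_0$, then (\ref{max}) and Fatou's lemma give $\liminf S_n<\infty$ a.s.
Hence $\mathfrak e=\infty$ a.s. It follows that $\tau_n>T$ for large $n$. Then
$\liminf S_n<\infty$ shows that $X_t\in W_0$ for all $t<T$.

\medskip\noindent
{\bf Part (b), existence.} By It\^o's formula, $\nu_t=\nu_0P_t^V$ solves
(\ref{FP}). The function $\eta(K)=K\limsup_n|\nu_0|(\Theta_n\ge K)$ is bounded
and tends to $0$ at infinity. Since $\tau_n\to\infty$ a.s., (\ref{max}) gives
\begin{align*}
K\limsup_n\int_0^T|\nu_t|(\Theta_n\ge K)\,dt
&\le TK\limsup_n\int\min\big(1,C_T\Theta_n^2/K^2\big)\,d|\nu_0|\\
&\le T\int_0^1\sqrt{C_T/a}\ \,\eta\big(K\sqrt{a/C_T}\big)\,da .
\end{align*}
The right side tends to $0$ as $K\to\infty$, by dominated convergence. So the
solution is admissible.

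\medskip\noindent
{\bf Part (b), uniqueness.} Let $(\nu_t)$ be an admissible solution with
$\nu_0=0$. The measure $\nu=\int_0^Te^{-\lambda t}\nu_t\,dt$ is admissible, and
$$
\nu(\lambda F-\LL^VF)=-e^{-\lambda T}\nu_T(F),\qquad F\in\DD .
$$
By Proposition \ref{resolvent}, for $F\in\DD$ and all $\lambda\ge1$,
$$
\Big|\int_0^Te^{\lambda t}\nu_{T-t}(F)\,dt\Big|\le\|F\|_\infty\|\nu_T\| .
$$
A continuous function $\varphi$ on $[0,T]$ for which
$\int_0^Te^{\lambda t}\varphi(t)\,dt$ stays bounded as $\lambda\to\infty$ is zero
(\cite[Chapter 4, Lemma 1.1]{Pa}). Thus $\nu_t(F)=0$ for $t\le T$. Since $\DD$
separates measures, $\nu_t=0$.

\medskip\noindent
{\bf Part (c).} Fewer than $4^n$ intervals are longer than $4^{-n}$. For the
others use $\psi(y)\le2y$ and (\ref{child}). This gives
\begin{equation}\label{lln}
\Theta_n\le1+C\,4^{-n}\sum_{|I|=4^{-n}}|I|^{-N/2}\rho_I .
\end{equation}
For a path of finite energy, $|x_J|+|A_J|^{1/2}\le C|J|^{1/2}$. Then
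$\rho_I\le C|I|^{N/2}$ and $\sup_n\Theta_n<\infty$, so its Dirac mass is
admissible.

Under Wiener measure, the $4^n$ summands in (\ref{lln}) have bounded conditional
means and variances, by (\ref{moments}). Subtracting the conditional means leaves
martingale differences. Chebyshev's inequality then gives a constant $K_0$ with
$$
\mu(\Theta_n\ge K_0)\le C4^{-n}.
$$
For the bridge, apply this to each half of the sum, reversing time in the second
half. Consequently $\int_{\{\Theta_n\ge K_0\}}|u|\,d\mu\to0$ for every
$u\in L^1(\mu)$, and $u\mu$ is admissible.

\medskip\noindent
{\bf Part (d).} By (c), every $L^1$-solution is admissible. So uniqueness follows
from (b). If $V=0$, then $(T_tu)\mu$ is a solution by Proposition \ref{approx}.
Hence
\begin{equation}\label{ident}
(u\mu)P_t^0=(T_tu)\mu,\qquad u\in L^1(\mu).
\end{equation}
For general $V$ we have $|(u\mu)P_t^V|\le(T_t|u|)\mu$. Therefore
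$(u\mu)P_t^V=(T_t^Vu)\mu$ for a contraction semigroup $(T_t^V)$ on $L^1(\mu)$. It
is strongly continuous, because
$$
\|T_t^Vu-T_tu\|_1\le\int(1-P_t^V1)\,|u|\,d\mu\longrightarrow0\qquad(t\to0).
$$
So the solution in (b) is an $L^1$-solution. \qed

\section{$L^1$-Liouville property and other consequences}

\subsection{Several corollaries}

Proposition \ref{resolvent} and Theorem \ref{main}(c) give at once the resolvent
criterion by which $L^\infty$-uniqueness is characterized in \cite{WZ,QW}.

\begin{cor}\label{Linfty}
Let $\lambda>0$ and $u\in L^1(\mu)$. If $\int u\,(\lambda F-\LL^VF)\,d\mu=0$ for
all $F\in\DD$, then $u=0$.
\end{cor}

\begin{cor}[$L^1$-Liouville property]
Consider the path space of $M$, or the loop space of a simply connected $M$. If
$u\in L^1(\mu)$ and $\int u\,\LL F\,d\mu=0$ for all $F\in\DD$, then $u$ is
constant.
\end{cor}

\begin{proof}
The constant curve $u(t)=u$ solves (\ref{FP}) with $V=0$. So $T_tu=u$ by Theorem
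\ref{main}(d). The Dirichlet form is irreducible, by Fang's spectral gap
\cite{Fa} for paths and by Aida's theorem \cite{Ai2} for loops. Hence
$T_tu\to\int u\,d\mu$ in $L^1(\mu)$.
\end{proof}

\begin{cor}
The solution of (\ref{SDE}) is a version of the Driver-R\"ockner diffusion. For
$F$ bounded and continuous on $W_0$, the function $T_tF$ has a version which is
continuous on $W_0$, namely $P_t^0F$.
\end{cor}

\begin{proof}
By (\ref{ident}) and the symmetry of $T_t$, we have $P_t^0F=T_tF$ $\mu$-a.e. The
coefficients of (\ref{SDE}) are Lipschitz on bounded sets, and there is no
explosion from $W_0$. Hence $X_t$ is continuous in probability as a function of
$\xx\in W_0$.
\end{proof}

Once the density is slightly better than integrable, cylindrical test functions
make sense, and they are enough.

\begin{cor}\label{Lp}
For every $1\le p<\infty$, the smooth cylindrical functions form a core for
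$\LL_{(p)}$.
\end{cor}

\begin{proof}
Let $q$ be the conjugate exponent. Suppose that $u\in L^q(\mu)$ annihilates
$(1-\LL)F$ for all cylindrical $F$. By Proposition \ref{approx} it does so for all
$F\in\DD$. Then $u=0$ by Corollary \ref{Linfty}. Thus $1-\LL$ maps the
cylindrical functions onto a dense subspace of $L^p(\mu)$, which is the
criterion for a core.
\end{proof}

\begin{remarks}
Compactness of $M$ is used for the uniform constants in Lemma \ref{local}, and we
make no claim for non-compact $M$. We also do not know whether (\ref{SDE}) can
explode from a point of $W\setminus W_0$, that is, from a path rougher than a
Brownian one.
\end{remarks}

\subsection{Two examples}

\begin{example}\label{torus}
Let $M$ be a flat torus, consider the path space, and take $V=0$. Let $w$ be the
lift of $x$ to $\rr^d$. Then $\zeta=-w$, and the first level of (\ref{SDE}) is the
linear Ornstein-Uhlenbeck equation for $w$. Starting from a path $h$ of finite
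energy, the lift at time $t$ has the law of
$e^{-t}h+\sqrt{1-e^{-2t}}\,\tilde w$, with $\tilde w$ a Brownian motion. Its
quadratic variation is $1-e^{-2t}$ times that of a Brownian path. So the
fundamental solution in Theorem \ref{main}(b) is singular with respect to $\mu$
at every time.
\end{example}

\begin{example}
Let $M$ be the unit sphere in $\rr^{d+1}$, and let $w_s=\int_0^sU_r^*\,dx_r$ be
the anti-development of $x$. On the path space,
$$
b_s=U_s\Big(-w_s+\frac{d-1}2\int_0^sr\,dw_r-\frac{d-1}2\,s\,(w_1-w_s)\Big)-d\,s\,x_s .
$$
The drift at $s$ depends on the path after $s$, so it is not adapted in the path
parameter. This causes no difficulty in (\ref{SDE}), where It\^o calculus is used
only in the time $t$. Theorem \ref{main} gives a global strong solution from
every path of finite energy, for instance from the constant path.
\end{example}

\end{document}
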